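\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\title{Coexistence and monopoly for competing bootstrap processes\\ on the random graph $G(n,p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the outcome of two competing bootstrap percolation processes on $G(n,p)$ throughout the super-critical regime. Garetto, Leonardi and Torrisi proved that one color takes almost all nodes when the seed densities differ, and left open the case of equal densities. We show that monopoly can fail in that case. With $s$ seeds in total and an initial difference $d$, the smaller color ends with a fraction
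\[
\frac12\min\Big\{1,\ \frac{\pi}{8np}\log^2\frac{s}{d+\sqrt s}\Big\}+o_{\PP}(1)
\]
of the nodes. Thus equal seed sets split the graph evenly up to average degree $\frac{\pi}{32}\log^2n$, and monopoly occurs exactly when $np\gg\log^2n$.

We also find the Gaussian window that decides which color finishes ahead, and the first-order size of the smaller color at every seed scale. The results hold for $1/n\ll p\ll1$. The proofs combine an exact formula for the activation rates, a reflection coupling, and a multiscale analysis of the lead.
\end{abstract}

\section{Introduction}

In bootstrap percolation, a set of seeds is active at the start, and any other node becomes permanently active once it has $r\ge2$ active neighbors. The process was introduced on the Bethe lattice in \cite{CLR}. On $G(n,p)$, Janson, \L uczak, Turova and Vallier \cite{JLTV} found a critical number $g$ of seeds, above which almost all nodes activate. A variant with inhibitory nodes was studied in \cite{ELMPS}.

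Garetto, Leonardi and Torrisi \cite{GLT} introduced a competitive version, in which a node takes a color when its neighbors of that color outnumber those of the other color by at least $r$. They assume that $1/n\ll p\ll n^{-1/r}/\log n$ and that the ratio of the two seed numbers tends to a limit different from $1$. In the super-critical regime they prove that the larger color takes $n-o(n)$ nodes. They compute the size of the other color when the seed numbers are of order $g$, and bound it by $o(n)$ otherwise. The case of asymptotically equal seed numbers is posed there as an open problem.

The early evolution resembles an urn in which a color with $k$ balls is drawn with weight $k^r$. For such urns, Mitzenmacher, Oliveira and Spencer \cite{MOS} found a Gaussian window for the probability of monopoly, and Oliveira \cite{O} studied the size of the losing color. Also related are majority dynamics on $G(n,p)$, in which opinions can be revised; see \cite{MP} for an asynchronous version. For synchronous updates, Goel and Sah \cite{GS} recently proved consensus from random opinions when $np\ge n^{\eps}$. Like us, they use color symmetry to isolate the linear response to a small lead, although their model and methods are different.

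This paper settles the super-critical regime of \cite{GLT} with no condition on the ratio of the seed numbers. Unlike the urn, the graph does not always produce a monopoly. Once a typical node has many active neighbors, a small lead is amplified only slowly, by a factor of roughly $\exp(\sqrt{8mp/\pi})$ after $m$ activations. In a sparse graph the white nodes can run out before the lead becomes visible. We locate this transition, with its constant, and determine the law of the winner and the size of the loser.

Section~\ref{sec:model} describes the model and states the results. Section~\ref{sec:rep} gives a representation of the process and estimates the drift of the lead. Section~\ref{sec:q} treats the scale of the seeds, and Section~\ref{sec:large} the larger scales. Section~\ref{sec:proofs} proves the main theorems. Two auxiliary proofs are in the appendices.

\section{Model and Main Results}\label{sec:model}

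\subsection{Notation}

Limits are as $n\to\infty$ unless stated otherwise. We write $a\ll b$ for $a=o(b)$, and $a\asymp b$ if $a/b$ stays between positive constants. The symbols $o_\PP$ and $O_\PP$ have their usual meaning, and $X\sim_\PP Y$ means that $X/Y\to1$ in probability. An event holds w.h.p.\ if its probability tends to $1$. Convergence in law is denoted by $\Rightarrow$, and $\Phi$ is the standard normal distribution function. Binomial and Poisson variables in one expression are independent. We omit integer parts where they do not matter.

\subsection{Model description}

Fix an integer $r\ge2$. In $G(n,p)$, choose uniformly at random disjoint sets of $a_R$ red and $a_B$ black seeds, where $a_R\ge a_B$. All other nodes are white and carry independent Poisson clocks of rate $1$. When the clock of a white node rings, the node turns red if its red neighbors outnumber its black neighbors by at least $r$. It turns black in the symmetric situation, and otherwise stays white. Red and black nodes are called active and never change color. Let $A_R^*$ and $A_B^*$ be their final numbers, seeds included, and set
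\[
A^*_{\min}:=\min\{A_R^*,A_B^*\},\quad s:=a_R+a_B,\quad d:=a_R-a_B,\quad
g:=\Big(1-\frac1r\Big)\Big(\frac{(r-1)!}{np^r}\Big)^{\frac1{r-1}}.
\]
Throughout the paper we assume
\begin{equation}\label{eq:H}
1/n\ll p\ll1,\qquad 1\ll s\ll n,\qquad \liminf a_R/g>1 .
\end{equation}
The last condition says that the system is super-critical. Note that $gp\asymp(np)^{-1/(r-1)}\to0$.

As in \cite{GLT}, we distinguish four seed scales $q$:
\[
\text{(I)}\ q=g;\qquad \text{(II)}\ g\ll q\ll p^{-1};\qquad \text{(III)}\ q=p^{-1};\qquad \text{(IV)}\ p^{-1}\ll q\ll n .
\]
In each regime $a_S/q\to\alpha_S$ for $S\in\{R,B\}$, with $0<\alpha_R<\infty$ and $0\le\alpha_B\le\alpha_R$. In regime (I), $\alpha_R>1$. Every sequence satisfying \eqref{eq:H} has a subsequence in one of these regimes.

\subsection{Main results}

The first theorem describes the macroscopic outcome.

\begin{Theorem}[\textbf{final densities}]\label{thm:macro}
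Assume \eqref{eq:H}. Then $A_R^*+A_B^*=n-o_\PP(n)$ and
\[
\frac{A^*_{\min}}{n}=\frac12\min\Big\{1,\ \frac{\pi}{8np}\log^2\frac{s}{d+\sqrt s}\Big\}+o_\PP(1).
\]
\end{Theorem}

If $np$ is polylogarithmic, then $s\ge n^{1-o(1)}$ by \eqref{eq:H}. This gives the following consequence.

\begin{Corollary}\label{cor:equal}
Assume \eqref{eq:H}, $a_R=a_B$ and $np/\log^2n\to c\in[0,\infty]$. Then, in probability,
\[
\frac{A^*_{\min}}n\to\min\Big\{\frac12,\frac{\pi}{64c}\Big\}.
\]
\end{Corollary}

The finer results need some deterministic objects. Put $c_r:=r^{-1}(1-r^{-1})^{r-1}$ and $\beta(x_R,x_B):=\PP(\Po(x_R)-\Po(x_B)\ge r)$.

\begin{Definition}[Cauchy problems]\label{def:CP}
In regime {\rm(I)}, $y_S$ solves $y_S'=c_ry_S^r-y_S+\alpha_S$ with $y_S(0)=\alpha_S$, and $\kappa$ is the explosion time of $y_R$.

For $x_R>x_B\ge0$, let $L(x_R,x_B)$ be the limit of the second coordinate, as the first tends to infinity, along the solution through $(x_R,x_B)$ of
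\begin{equation}\label{eq:CP}
\frac{\mathrm dx_B}{\mathrm dx_R}=\frac{\beta(x_B,x_R)}{\beta(x_R,x_B)} .
\end{equation}
For $\delta>0$, let $L_0(\delta)$ be the limit of $L(x_R,x_B)$ as $x_R\to0$ with $(x_R-x_B)/(x_R+x_B)^r\to\delta$. Finally, $\Lambda(x_R,x_B):=(x_B^{1-r}-x_R^{1-r})^{-1/(r-1)}$, with $\Lambda(x_R,0):=0$.
\end{Definition}

Since $\min_{y\ge0}(c_ry^r-y)=-1$, we have $\kappa<\infty$. If $\alpha_B<\alpha_R$, then $y_B$ is bounded or explodes after $\kappa$, so $y_B(\kappa)<\infty$. Lemma~\ref{le:ode} shows that $L$ and $L_0$ are well defined and finite.

\begin{Theorem}[\textbf{different seed densities}]\label{thm:unequal}
If $\alpha_R>\alpha_B$, then $A_R^*/n\to1$ and
\[
\frac{A_B^*}{q}\to
\begin{cases}
y_B(\kappa)&\text{in regime {\rm(I)}},\\
\Lambda(\alpha_R,\alpha_B)&\text{in regime {\rm(II)}},\\
L(\alpha_R,\alpha_B)&\text{in regime {\rm(III)}},\\
\alpha_B&\text{in regime {\rm(IV)}},
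\end{cases}
\]
in probability. The convergence is almost sure if $\min\{s,p^{-1}\}\gg\log n$.
\end{Theorem}

\begin{Remark}
The last condition holds when $p\ll n^{-1/r}/\log n$, so Theorem~\ref{thm:unequal} contains the super-critical theorem of \cite{GLT}. In that range of $p$, the limit of $A_R^*/n$, the limit in regime {\rm(I)} and the lower bound in regime {\rm(II)} are proved there. The upper bound obtained there in regimes {\rm(II)--(IV)} is $A_B^*=o(n)$.
\end{Remark}

We turn to equal densities $\alpha_R=\alpha_B=\alpha$. Let $\Xi_x:=\Po(x/2)-\Po(x/2)$ and
\[
\vartheta(x):=\frac{\EE[\Xi_x\mid\Xi_x\ge r]}{x},\qquad
w(x):=x^r\exp\int_0^x\Big(\vartheta(y)-\frac ry\Big)\dd y,\qquad
\Gamma(m):=\frac{w(mp)}{w(sp)} .
\]
We have $\vartheta(x)\ge r/x$. Moreover $x\vartheta(x)=r+O(x)$ as $x\to0$, and $\vartheta(x)\sim\sqrt{2/(\pi x)}$ as $x\to\infty$. Hence
\begin{equation}\label{eq:w}
w(x)=x^r(1+O(x))\quad(x\to0),\qquad \log w(x)\sim\sqrt{8x/\pi}\quad(x\to\infty).
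\end{equation}
The factor $\Gamma(m)$ measures how much a small lead has been amplified when $m$ nodes are active. In regimes (II)--(IV), set
\[
\omega:=1,\qquad \sigma^2:=\int_s^\infty\Gamma(m)^{-2}\dd m .
\]
Then $\sigma^2\sim s/(2r-1)$ in (II) and $\sigma^2\sim\sqrt{\pi s/(8p)}$ in (IV). In regime (I), put $h(y):=c_ry^r-y+\alpha$ and
\[
I(y):=\int_y^\infty\frac{rc_rz^{r-1}}{h(z)^2}\dd z,\qquad \omega:=c_r\alpha^rI(\alpha),\qquad
\sigma^2:=2g\int_\alpha^\infty\frac{I(y)^2}{I(\alpha)^2}\dd y .
\]

\begin{Theorem}[\textbf{equal seed densities}]\label{thm:equal}
Assume $\alpha_R=\alpha_B$ and $d/\sigma\to\mu\in[0,\infty]$. Then
\[
\PP(A_R^*>A_B^*)\to\Phi(\mu).
\]
More precisely, there are random variables $\Delta$, with $\Delta/\sigma\Rightarrow\mathcal N(\mu,1)$ if $\mu<\infty$ and $\Delta=d$ if $\mu=\infty$, such that w.h.p.\ $A_R^*-A_B^*$ has the sign of $\Delta$. Moreover, with
\[
\delta:=\frac{\omega p|\Delta|}{w(sp)},\qquad \bar\delta:=\frac{p(d+\sigma)}{w(sp)},
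\]
the following statements hold.
\begin{enumerate}
\item[(a)] If $\bar\delta\to\infty$, then $A^*_{\min}\sim_\PP\Big(\dfrac{(s/2)^r}{(r-1)\,\omega|\Delta|}\Big)^{1/(r-1)}$.
\item[(b)] If $\bar\delta\asymp1$, then $A^*_{\min}\sim_\PP p^{-1}L_0(\delta)$.
\item[(c)] If $\bar\delta\to0$, then $A^*_{\min}\sim_\PP\min\Big\{\dfrac n2,\ \dfrac{\pi}{16p}\log^2\bar\delta\Big\}$.
\end{enumerate}
\end{Theorem}

In regime (II), the window $\sigma$ agrees with the one found for urns in \cite{MOS}.

\subsection{Illustration of the results}

Take $r=2$ and $a_R=a_B\sim\alpha g$ with $\alpha>1$. Then $g=1/(2np^2)$ and $\bar\delta\asymp n^{3/2}p^2$. Each color finishes ahead with probability $1/2+o(1)$, and the smaller color behaves as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|}
\hline
\textbf{Density}&\textbf{Size of the smaller color}\\\hline
$n^{-3/4}\ll p\ll n^{-1/2}$& $A^*_{\min}/g^{3/2}\Rightarrow \mathrm{const}/|\mathcal N(0,1)|$\\\hline
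$p\asymp n^{-3/4}$& of order $p^{-1}$\\\hline
$n^{-1}\log^2n\ll p\ll n^{-3/4}$& $A^*_{\min}\sim_\PP\frac{\pi}{16p}\log^2(n^{3/2}p^2)$\\\hline
$np\sim c\log^2n$, $c>\pi/32$& $A^*_{\min}\sim_\PP \frac{\pi}{64c}\,n$\\\hline
$1\ll np\le\frac{\pi}{32}\log^2n$& $A^*_{\min}\sim_\PP n/2$\\\hline
\end{tabular}
\end{center}

\section{Process Representation and Preliminary Results}\label{sec:rep}

From now on we work in one of the regimes (I)--(IV).

\subsection{Main variables}

Let $X_S(t)$ be the number of nodes of color $S$ at time $t$, seeds included. Put $M:=X_R+X_B$, and call $D:=X_R-X_B$ the \emph{lead}. For $m\ge s$, let $T_m$ be the time at which $M$ reaches $m$, and let $D_m:=D(T_m)$. We always write $x=mp$, and define
\[
\ell(m):=\min\{m,\sqrt{m/p}\},\qquad \nu(m):=\min\{x^r,1\},\qquad \tau(m):=\frac{\ell(m)}{n\nu(m)} .
\]
Thus $\tau(m)\asymp(g/m)^{r-1}$ for $x\le1$, and $\tau(m)=\sqrt x/(np)$ for $x\ge1$.

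We cut the indices into \emph{blocks} $[m_i,m_{i+1})$, where $m_0:=s$ and $m_{i+1}:=m_i+\lceil\ell(m_i)\rceil$. The blocks are dyadic while $x\le1$, and $O(\sqrt x)$ of them meet $[1/p,m]$ when $x\ge1$. Each of $\ell,\nu,\tau$ changes by a bounded factor within a block. With $\theta_m:=\Gamma(m+1)/\Gamma(m)-1$, the properties of $\vartheta$ give
\begin{equation}\label{eq:Gamma}
\theta_m\asymp\frac1{\ell(m)},\qquad 1+c\le\frac{\Gamma(m_{i+1})}{\Gamma(m_i)}\le C,\qquad
\frac{\ell(m)}{\ell(s)}\le\frac ms\le\Gamma(m)^{1/2}.
\end{equation}
In particular $\sigma^2\asymp\ell(s)$. The sum of the block maxima of the lead is
\[
Y_m:=\sum_{i:\,m_i\le m}\max\{|D_j|:\ m_i\le j<m_{i+1},\ j\le m\}.
\]

We fix $\gamma\in(0,1/10]$. Positive constants $c,C$ may depend on $r$, $\alpha_R$, $\alpha_B$ and $\gamma$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(e^{-c'\ell(s)})$, where $c'>0$ may depend on all fixed parameters.

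We use the inequalities of Doob, Azuma and Freedman, and the martingale central limit theorem \cite[Theorem 7.1.4]{EK}. The latter says that martingales started at $0$, whose jumps tend to $0$ uniformly and whose predictable variations converge in probability to a continuous deterministic function, converge in law to the corresponding time-changed Brownian motion. Also, if adapted events $\mathcal A_j$ have conditional probabilities $p_j$, then
\begin{equation}\label{eq:count}
\PP\Big(\sum_j\ind_{\mathcal A_j}\ge a,\ \sum_jp_j\le a/8\Big)\le e^{-a/2},
\end{equation}
because $\exp(\sum\ind_{\mathcal A_j}-(e-1)\sum p_j)$ is a supermartingale.

\subsection{The test node}

We use the marks of \cite{ST,JLTV,GLT}. Number the nodes of each color in order of activation, seeds first. Give every non-seed node independent Bernoulli$(p)$ marks $E_i^R,E_i^B$, $i\ge1$, where $E_i^S$ records an edge to the $i$th node of color $S$. Only marks received by white nodes matter, and these refer to distinct pairs. So this construction has the law of the original process.

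Now add a \emph{test node}, which has fresh marks and does not affect the process. Write $\PP^*$ and $\EE^*$ for averages over the test node, with the path $(X_R,X_B)$ frozen. Let $\phi(j):=\ind_{\{j\ge r\}}-\ind_{\{j\le-r\}}$ and
\[
\xi_t:=\sum_{i\le X_R(t)}E_i^R-\sum_{i\le X_B(t)}E_i^B,\qquad J_t:=\int_0^t|\phi(\xi_u)|\dd u,\qquad \rho(t):=\EE^*e^{-J_t}.
\]
Define
\[
P_R:=\PP^*(\xi_t\ge r),\quad P_B:=\PP^*(\xi_t\le-r),\quad
f_R:=\EE^*[\ind_{\{\xi_t\ge r\}}e^{-J_t}],\quad f_B:=\EE^*[\ind_{\{\xi_t\le-r\}}e^{-J_t}],
\]
and $F:=f_R-f_B$, $H:=-\log\rho$. Then $\rho'=-(f_R+f_B)$, so $f_R+f_B\le H'\le1$.

\begin{Lemma}\label{le:filter}
In the filtration generated by the activations, $X_S$ has intensity $(n-M)f_S/\rho$, evaluated at $t-$.
\end{Lemma}

\begin{proof}
Fix a history on $[0,t]$ in which node $v_j$ takes color $S_j$ at time $t_j$. Given all marks, its density is a product over the non-seed nodes. Node $v_j$ contributes $e^{-J_{t_j}}$ times the indicator that it meets the threshold for $S_j$ at $t_j-$. A node that is still white contributes $e^{-J_t}$. As the history is fixed, each factor depends only on the marks of its own node. Averaging gives $\rho(t)^{n-M(t)}\prod_jf_{S_j}(t_j-)$. This is the density of the process in which each white node takes color $S$ at rate $f_S/\rho$.
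\end{proof}

Consequently, as in Sellke's construction \cite{S}, there are independent unit exponential variables $W_m$, on an enlarged space, such that
\begin{equation}\label{eq:sellke}
T_{m+1}=\inf\{t:\ H(t)-H(T_m)\ge W_m/(n-m)\}.
\end{equation}
Let $\mathcal G_m$ be generated by the history up to $T_m$ together with $T_{m+1}$. Stopping indices refer to this filtration. Set
\[
b_m:=\frac{f_R-f_B}{f_R+f_B}(T_{m+1}-),\qquad \bar b_m:=\frac{P_R-P_B}{P_R+P_B}(T_m),\qquad N_m:=D_m-d-\sum_{j=s}^{m-1}b_j .
\]
Then $N$ is a $(\mathcal G_m)$-martingale whose increments are bounded by $2$ and have conditional variances $1-b_m^2$. (If the process stops, later increments are set to $0$.) The true drift $b_m$ depends on the whole past, whereas $\bar b_m$ depends only on $m$ and $D_m$.

\subsection{Reflection and binomial estimates}

Define $\tilde\xi$ and $\tilde J$ like $\xi$ and $J$, with the same marks but with $X_R$ and $X_B$ exchanged. Under $\PP^*$, the process $\tilde\xi$ has the law of $-\xi$. The \emph{window} at time $t$ consists of the $2|D(t)|$ marks with index in $(\min_SX_S(t),\max_SX_S(t)]$. The difference $\xi_t-\tilde\xi_t$ is the sum of these marks times the sign of $D(t)$. Hence
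\[
V_t:=\phi(\xi_t)-\phi(\tilde\xi_t)\quad\text{satisfies}\quad V_tD(t)\ge0,\qquad \EE^*V_t=2(P_R-P_B).
\]
Passing from the smaller of $\xi_t,\tilde\xi_t$ to the larger, one window mark $E_e$ at a time, we obtain
\begin{equation}\label{eq:tel}
|V_t|=\sum_{e}E_e\ind_{\{\zeta_e\in\mathbb I_e\}} .
\end{equation}
Here $\mathbb I_e=\{r-1,-r\}$ for a red mark and $\mathbb I_e=\{r,1-r\}$ for a black one. The variable $\zeta_e$ is a sum of red marks minus a sum of black marks. It contains all marks below the window and some window marks other than $E_e$.

Write $\Psi(x,z)$ for the ratio
\[
\frac{\beta(x_R,x_B)-\beta(x_B,x_R)}{\beta(x_R,x_B)+\beta(x_B,x_R)},\qquad x_R=\frac{x(1+z)}2,\quad x_B=\frac{x(1-z)}2 .
\]
It extends smoothly to $[0,\infty)\times[-1,1]$; see Appendix~\ref{app:ode}. The next lemma is proved in Appendix~\ref{app:bin}.

\begin{Lemma}\label{le:bin}
Consider a state with $M=m\ge s$ and lead $D$. For large $n$ the following hold.
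\begin{enumerate}
\item[(a)] $P_R+P_B\asymp\nu(m)$. A signed sum of $k$ distinct marks takes any given value with probability at most $C(1+kp)^{-1/2}$.
\item[(b)] If $D\ge0$, then $P_B\le\min\{1,(pX_B)^r\}e^{-pD^2/(2m)}$.
\item[(c)] Uniformly in $D$, we have $\bar b_m=\Psi(x,D/m)+o(1)$ for bounded $x$, and $\bar b_m=2\Phi(D/\ell(m))-1+o(1)$ as $x\to\infty$.
\item[(d)] If $|D|\le\ell(m)/2$, then $\bar b_m=\theta_mD\big[1+O\big((|D|+1)/\ell(m)+p\big)\big]$.
\end{enumerate}
\end{Lemma}

\subsection{Duration of the blocks}

The following fluid limit is obtained in \cite{GLT} for their range of $p$. We include a short proof.

\begin{Lemma}\label{le:fluid}
In regime {\rm(I)}, fix $t_0<\kappa$ and $\eps>0$. W.o.p., $|X_S(t)/g-y_S(t)|\le\eps$ for $t\le t_0$ and $S\in\{R,B\}$.
\end{Lemma}

\begin{proof}
Stop the process when $M$ reaches $Kg$, with $K$ large. We have
\begin{equation}\label{eq:duh}
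e^{-J_t}=1-\int_0^t|\phi(\xi_u)|e^{-J_u}\dd u .
\end{equation}
If $\phi(\xi_u)\ne0$ and $\phi(\xi_t)\neq\phi(\xi_u)$, then at least $r+1$ of the marks received by time $t$ are nonzero. Hence $f_S(t)=P_S(t)-\int_0^tf_S+O((gp)^{r+1})$. Also $nP_S=gc_r(X_S/g)^r+o(g)$, and $(n-M)/\rho=n(1+O(g/n))$. So $U_S:=n\int_0^tf_S$ satisfies
\[
U_S'=gc_r(X_S/g)^r-U_S+o(g),\qquad X_S=a_S+U_S+\widetilde N_S+o(g),
\]
where $\widetilde N_S$ is a martingale with unit jumps and predictable variation $O(g)$. By Freedman's inequality, $\sup|\widetilde N_S|\le\eps'g$ w.o.p.\ for any fixed $\eps'>0$. Gronwall's lemma gives the claim and shows that the level $Kg$ is not reached.
\end{proof}

\begin{Lemma}\label{le:time}
There is a constant $K_0$ such that, w.o.p.:
\begin{enumerate}
\item[(a)] $f_R+f_B\ge c\,\nu(M)$ whenever $K_0g\le M\le(1-\gamma/2)n$;
\item[(b)] $T_{m_{i+1}}-T_{m_i}\le C\tau(m_i)$ whenever $m_i\le(1-\gamma)n$, and so $T_{(1-\gamma)n}\le C$;
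\item[(c)] $T_{m'}-T_m\ge c$ whenever $m+n/20\le m'\le(1-\gamma)n$.
\end{enumerate}
In particular, $A_R^*+A_B^*\ge(1-\gamma)n$ w.o.p.
\end{Lemma}

\begin{proof}
Since $\ell(m_{i+1})\ge\ell(m_i)+1$, Chernoff's bound shows that w.o.p.\ the sum of the $W_j$ over each block lies in $[\ell(m_i)/2,3\ell(m_i)]$. By \eqref{eq:sellke}, $H(t)\le Cm/(n-m)$ when $M(t)=m\le(1-\gamma/2)n$. Lemma~\ref{le:bin}(a) now gives the two bounds
\[
f_R+f_B\ge P_R+P_B-(1-\rho)\ge c\nu(m)-\frac{Cm}{n-m},\qquad
f_R+f_B\ge\rho-\PP^*(|\xi_t|<r)\ge c-\frac C{\sqrt x}.
\]
The first proves (a) for $K_0g\le m\le c_1n$, with $K_0$ large and $c_1$ small. The second proves it for $m\ge c_1n$.

Part (b) for $m_i\ge K_0g$ follows from (a), \eqref{eq:sellke} and $H'\ge f_R+f_B$. Earlier blocks occur only in regime (I). For them $\tau(m_i)\asymp1$, and Lemma~\ref{le:fluid} applies. The sum of the $\tau(m_i)$ is bounded. Part (c) follows from \eqref{eq:sellke} and $H'\le1$.
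\end{proof}

\subsection{The drift of the lead}

The lead may be smaller than $m$ by a power of $n$, while the effect of the past on each activation rate decays only as a power of $np$. We therefore need an error term proportional to the lead itself. Put $\eta(m):=(1+x^{1/4})\tau(m)$. For $1\le x\le np$ we have $\eta(m)\le2(np)^{-1/4}$.

\begin{Proposition}\label{prop:drift}
On the event of Lemma~\ref{le:time}, let $K_0g\le m\le(1-\gamma)n$. Then
\begin{equation}\label{eq:crude}
b_m=\bar b_m+O(\tau(m)).
\end{equation}
If moreover $|D_j|\le\ell(j)/2$ for all $j\le m$, then
\begin{equation}\label{eq:fine}
b_m=\bar b_m+O\Big(\frac{\eta(m)Y_m}{\ell(m)}\Big),\qquad \int_0^{T_{m+1}}\EE^*|V_u|\dd u\le\frac{CY_m}n .
\end{equation}
\end{Proposition}

\begin{proof}
Step 1 shows that $J_t$ is nearly constant under $\PP^*$. Step 2 uses the reflection to express $F$ through $V_t$. Step 3 shows that $J_t$ remains nearly constant when weighted by $|V_t|$. Fix $t\in[T_m,T_{m+1})$ and write $x_u:=pM(u)$.

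\step1 Let $\lambda:=\int_0^t\ind_{\{x_u>1\}}\dd u$ and $\chi_u:=\big||\phi(\xi_u)|-\ind_{\{x_u>1\}}\big|$, so that
\[
|e^{-J_t}-e^{-\lambda}|\le\int_0^t\chi_u\dd u .
\]
By Lemma~\ref{le:bin}(a), $\EE^*\chi_u\le C\min\{x_u^r,x_u^{-1/2}\}$. By Lemma~\ref{le:time}(b), block $i$ contributes at most
\begin{equation}\label{eq:blockchi}
C\min\{m_i,p^{-1}\}/n
\end{equation}
to $\int\EE^*\chi_u\dd u$. Summing over blocks,
\begin{equation}\label{eq:chi}
\int_0^t\EE^*\chi_u\dd u\le\frac{C\ell(m)}n,\qquad f_S=e^{-\lambda}P_S+O\Big(\frac{\ell(m)}n\Big).
\end{equation}
We have the identity
\begin{equation}\label{eq:ident}
F-\bar b_m(f_R+f_B)=\big[F-e^{-\lambda}(P_R-P_B)\big]-\bar b_m\big[f_R+f_B-e^{-\lambda}(P_R+P_B)\big].
\end{equation}
Dividing by $f_R+f_B\ge c\nu(m)$ proves \eqref{eq:crude}.

\step2 Assume now that $|D_j|\le\ell(j)/2$ for $j\le m$. By Lemma~\ref{le:bin}(a) and (d), $\EE^*|V_u|\le C|D(u)|\,(\nu/\ell)(M(u))$. Lemma~\ref{le:time}(b) gives
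\begin{equation}\label{eq:mem}
\int_0^t|D(u)|\,\frac{\nu(M(u))}{\ell(M(u))}\dd u\le\frac{CY_m}n,
\end{equation}
which proves the second claim in \eqref{eq:fine}. By reflection, $2F=\EE^*[\phi(\xi_t)e^{-J_t}-\phi(\tilde\xi_t)e^{-\tilde J_t}]$. Since $|J_t-\tilde J_t|\le\int_0^t|V_u|\dd u$, we get
\begin{equation}\label{eq:refl}
|F-e^{-\lambda}(P_R-P_B)|\le\frac{CY_m}n+\int_0^t\EE^*[|V_t|\chi_u]\dd u .
\end{equation}

\step3 Expand $|V_t|$ by \eqref{eq:tel}. First consider the window marks with index at most $\max_SX_S(u)$. They also lie in the window at time $u$, so there are at most $2|D(u)|$ of them. For each one,
\[
\EE^*[E_e\chi_u]\le Cp\min\{x_u^{r-1},x_u^{-1/2}\}=C(\nu/\ell)(M(u)).
\]
By \eqref{eq:mem}, these marks contribute at most $CY_m/n$ to the integral in \eqref{eq:refl}.

Every other window mark is independent of $(\chi_u,\zeta_e)$. It contributes $p\,\EE^*[\chi_u\ind_{\{\zeta_e\in\mathbb I_e\}}]\le p\,\EE^*\chi_u$ to the integrand. If $x\le16$, the total is at most $C|D_m|/n$ by \eqref{eq:chi}.

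Let $x>16$. The times $u$ with $x_u>x-x^{3/4}$ belong to $O(x^{1/4})$ blocks. By \eqref{eq:blockchi} they contribute at most $C|D_m|x^{1/4}/n$. For an earlier time $u$, the interval $(\max_SX_S(u),\min_SX_S(t)]$ has length at least $(x^{3/4}-x^{1/2})/(2p)\ge x^{3/4}/(4p)$. The marks with these indices occur in $\zeta_e$ and not in $\chi_u$. So Lemma~\ref{le:bin}(a) gives
\[
\EE^*[\chi_u\ind_{\{\zeta_e\in\mathbb I_e\}}]\le Cx^{-3/8}\,\EE^*\chi_u .
\]
By \eqref{eq:chi}, these times contribute at most $C|D_m|x^{1/8}/n$.

Hence the first bracket in \eqref{eq:ident} is $O((1+x^{1/4})Y_m/n)$. The other term is $O(|D_m|/n)$, by \eqref{eq:chi} and $|\bar b_m|\le C|D_m|/\ell(m)$. Dividing by $f_R+f_B\ge c\nu(m)$ completes the proof.
\end{proof}

\subsection{Overview of the proofs}

While $|D_m|\ll\ell(m)$, the drift is close to $\theta_mD_m$. Randomness matters only in the first few blocks, where it turns $d$ into the effective lead $\Delta$ (Proposition~\ref{prop:clt}). Afterwards $D_m$ follows $\omega\Delta\Gamma(m)$ (Proposition~\ref{prop:amp}). If $|D_m|$ becomes comparable to $\ell(m)$, the trailing color is soon stopped (Proposition~\ref{prop:take}). Otherwise the colors share the graph, but the lead keeps its sign (Proposition~\ref{prop:pers}).

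\section{Analysis at Time-Scale $q$}\label{sec:q}

\begin{Proposition}\label{prop:clt}
Assume $\alpha_R=\alpha_B$, $d/\sigma\to\mu$ and $d\ll\ell(s)$. There are integers $k=k_n\to\infty$, and variables $\Delta$ equal to $d$ if $\mu=\infty$ and with $\Delta/\sigma\Rightarrow\mathcal N(\mu,1)$ otherwise, such that
\[
D_{m_k}\sim_\PP\omega\Delta\Gamma(m_k),\qquad Y_{m_k}=O_\PP(|D_{m_k}|),\qquad \max_{m\le m_k}\frac{|D_m|}{\ell(m)}=o_\PP(1).
\]
Moreover $g\ll m_k\ll n$, and $m_kp\to0$ in regimes {\rm(I)} and {\rm(II)}.
\end{Proposition}

\begin{proof}
We analyze a fixed number $k$ of blocks, first in regimes (II)--(IV) and then in regime (I), where the past affects the drift at leading order. We then let $k$ grow.

\step1 Consider regimes (II)--(IV), and fix $k$. Choose $\eps_n\to0$ with $d+\sigma\ll\eps_n\ell(s)$. For $m\le m_k$, and until $|D|$ first exceeds $\eps_n\ell(s)$, Proposition~\ref{prop:drift} and Lemma~\ref{le:bin}(d) give
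\[
b_m=\theta_mD_m+o\big(\max\nolimits_{j\le m}|D_j|/\ell(s)\big)
\]
on the event of Lemma~\ref{le:time}. We have the exact identity
\begin{equation}\label{eq:voc}
\frac{D_{m+1}}{\Gamma(m+1)}-\frac{D_m}{\Gamma(m)}=\frac{N_{m+1}-N_m}{\Gamma(m+1)}+\frac{b_m-\theta_mD_m}{\Gamma(m+1)} .
\end{equation}
Let $\widehat N_m:=\sum_{j=s}^{m-1}(N_{j+1}-N_j)/\Gamma(j+1)$. Then $D_m/\Gamma(m)=d+\widehat N_m+o(\max_{j\le m}|D_j|)$. Doob's inequality gives $\EE\sup_m\widehat N_m^2\le4\sigma^2$. So w.h.p.\ the level $\eps_n\ell(s)$ is not reached, and
\[
D_m/\Gamma(m)=d+\widehat N_m+o_\PP(d+\sigma)\qquad\text{uniformly in }m\le m_k .
\]
Since $\max_{m\le m_k}|b_m|=o_\PP(1)$, the martingale central limit theorem gives $\widehat N_{m_k}/\sigma_k\Rightarrow\mathcal N(0,1)$, where $\sigma_k^2:=\int_s^{m_k}\Gamma^{-2}$. By \eqref{eq:Gamma}, $\sigma_k/\sigma\to1$ as $k\to\infty$, uniformly in $n$.

\step2 Consider regime (I). Fix $t_0<\kappa$, write $y=y_R=y_B$, and work on the event of Lemma~\ref{le:fluid}. Put $U(t):=n\int_0^tF$ and $D^\sharp(t):=\sup_{u\le t}|D(u)|$. By \eqref{eq:duh},
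\[
F(t)=P_R-P_B-\int_0^tF-\int_0^t\EE^*\big[(\phi(\xi_t)-\phi(\xi_u))|\phi(\xi_u)|e^{-J_u}\big]\dd u .
\]
The expression in brackets is an odd functional $\Upsilon(\xi)$, so its mean is $\frac12\EE^*[\Upsilon(\xi)-\Upsilon(\tilde\xi)]$. This difference vanishes unless at least $r+1$ marks with index at most $M(t)$ are nonzero. It is bounded by
\[
C\Big(\ind_{\{\xi_t\ne\tilde\xi_t\}}+\ind_{\{\xi_u\ne\tilde\xi_u\}}+\int_0^u\ind_{\{\xi_v\ne\tilde\xi_v\}}\dd v\Big),
\]
and each of these indicators requires a nonzero window mark. Hence $n\EE^*\Upsilon=O(nD^\sharp p(gp)^r)=o(D^\sharp)$. By Lemma~\ref{le:bin}(d), $n(P_R-P_B)=(rc_ry^{r-1}+o_\PP(1))D$. Therefore
\[
U'=rc_ry^{r-1}D-U+o_\PP(1)D^\sharp,\qquad D=d+U+\widetilde N+o(1)\int_0^t|U'| ,
\]
where $\widetilde N:=D-d-\int(n-M)F/\rho$. This martingale has unit jumps, and its predictable variation is $(2y(t)-2\alpha+o_\PP(1))g$. Thus $\widetilde N/\sqrt g\Rightarrow Z(2y-2\alpha)$, with $Z$ a standard Brownian motion. Gronwall's lemma shows that $D$ and $U$ are $O_\PP(d+\sigma)$ on $[0,t_0]$.

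Up to an error $o_\PP(d+\sigma)$, we now have $U'=h'(y)U+rc_ry^{r-1}(d+\widetilde N)$, while $y'=h(y)$. Using $y$ as the time variable and $1/h(y)$ as integrating factor,
\begin{equation}\label{eq:solI}
D=d+\widetilde N(y)+h(y)\int_\alpha^y|I'(z)|\,(d+\widetilde N(z))\dd z+o_\PP(d+\sigma).
\end{equation}
For fixed $k$, we have $y(T_{m_k})\to2^k\alpha$ in probability and $\omega\Gamma(m_k)\to c_rI(\alpha)(2^k\alpha)^r$. Divide \eqref{eq:solI} by $c_rI(\alpha)y^r$, replace $\widetilde N/\sqrt g$ by its limit, and let $y\to\infty$. The coefficient of $d$ tends to $1$. As $|I'(z)|\asymp z^{-r-1}$, the random term tends to
\[
\frac{\sqrt g}{I(\alpha)}\int_\alpha^\infty|I'(z)|Z(2z-2\alpha)\dd z=\frac{\sqrt g}{I(\alpha)}\int_\alpha^\infty I(z)\,\mathrm dZ(2z-2\alpha),
\]
which is a centered Gaussian of variance $\sigma^2$. The same bounds show that the random term, divided by $\sqrt g$, is almost surely bounded in $y$.

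\step3 In all regimes, $\max_{m\le m_k}|D_m|/\Gamma(m)=O_\PP(d+\sigma)$, with limiting tail bounds that do not depend on $k$. A diagonal argument gives $k_n\to\infty$, as slowly as we wish, for which this bound persists, $\max_{m\le m_k}|D_m|/\ell(m)=o_\PP(1)$, and
\[
\frac{D_{m_k}}{\omega\Gamma(m_k)}=d+\sigma Z_n+o_\PP(d+\sigma),\qquad Z_n\Rightarrow\mathcal N(0,1).
\]
Set $\Delta:=d+\sigma Z_n$ if $\mu<\infty$, and $\Delta:=d$ otherwise. The limit law of $\Delta/(d+\sigma)$ has no atom at $0$, which gives the first claim. The bound on $Y_{m_k}$ follows because $\Gamma(m_i)$ grows geometrically.
\end{proof}

\section{Analysis at Time-Scales Greater than $q$}\label{sec:large}

\subsection{Amplification of a small lead}

In the setting of Proposition~\ref{prop:clt}, fix a small $\eps>0$ and let
\begin{equation}\label{eq:mstar}
m^*:=\min\{m\ge m_k:\ |D_m|\ge\eps\ell(m)\ \text{ or }\ m\ge(1-2\gamma)n\}.
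\end{equation}

\begin{Proposition}\label{prop:amp}
W.h.p., $D_m$ has the sign of $\Delta$ for all $m\in[m_k,m^*]$. Uniformly in this range, $Y_m=O_\PP(|D_m|)$ and, w.h.p.,
\begin{equation}\label{eq:amp}
\Big|\log\frac{p|D_m|}{\delta w(x)}\Big|\le
\begin{cases}
C|D_m|/m+o_\PP(1)&\text{if }x\le1,\\
C\eps\sqrt x&\text{if }x>1.
\end{cases}
\end{equation}
The constant $C$ does not depend on $\eps$.
\end{Proposition}

\begin{proof}
We estimate the growth over one block, and then sum the errors. Assume $\Delta>0$; the other case is symmetric. Fix a large $K$. We work on the event of Lemma~\ref{le:time}, and suppose that $D_{m_k}\ge\sigma\Gamma(m_k)/K$, that $Y_{m_k}\le KD_{m_k}$, and that
\[
\max_{m_i\le m\le m_{i+1}}|N_m-N_{m_i}|\le i\sqrt{\ell(m_i)}\qquad\text{for all }i\ge k.
\]
By Doob's inequality the last condition fails with probability $O(1/k)$. By Proposition~\ref{prop:clt}, the other two hold with probability close to $1$ when $K$ is large.

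\step1 We prove by induction that, for $i\ge k$ with $m_i<m^*$,
\begin{equation}\label{eq:ind}
Y_{m_i}\le KD_{m_i},\qquad D_{m_i}\ge D_{m_k}\big(\Gamma(m_i)/\Gamma(m_k)\big)^{3/4}.
\end{equation}
Suppose that this holds for $i$. By \eqref{eq:Gamma}, the martingale fluctuation in block $i$ is at most $CKi\,\Gamma(m_i)^{-1/2}D_{m_i}=o(D_{m_i})$. For $m<m^*$ in this block, \eqref{eq:fine} and Lemma~\ref{le:bin}(d) give
\[
|b_m-\theta_mD_m|\le\frac C{\ell(m)}\Big[\eta(m)Y_m+|D_m|\Big(\frac{|D_m|+1}{\ell(m)}+p\Big)\Big].
\]
Here $\eta(m)=o(1)$, because $m_k\gg g$. Gronwall's lemma first gives $|D_m|\le CD_{m_i}$ on the block, up to index $m^*$. Now sum \eqref{eq:voc}, treating the martingale term by summation by parts. For $m_i\le m\le\min\{m_{i+1},m^*\}$ we obtain
\begin{equation}\label{eq:block}
D_m=D_{m_i}\frac{\Gamma(m)}{\Gamma(m_i)}(1+O(e_i)),\qquad
e_i:=K\eta(m_i)+\frac{D_{m_i}+1}{\ell(m_i)}+p+\frac{Ki}{\Gamma(m_i)^{1/2}} .
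\end{equation}
We have $e_i\le\eps+o(1)$ and $\Gamma(m_{i+1})/\Gamma(m_i)\ge1+c$. For small $\eps$, this yields the second part of \eqref{eq:ind} for $i+1$. For large $K$ it also yields the first, since $Y_{m_{i+1}}\le(K+C)D_{m_i}+D_{m_{i+1}}$.

\step2 Note that $\omega\Delta\Gamma(m)=\delta w(x)/p$. By Proposition~\ref{prop:clt} and \eqref{eq:block}, the left side of \eqref{eq:amp} is at most $o_\PP(1)+C\sum_{i\ge k,\,m_i<m}e_i$.

For the blocks with $m_ip\le1$, we have $\eta(m_i)\asymp(g/m_i)^{r-1}$ and $p\le1/m_i$. So all terms of $e_i$ other than $D_{m_i}/m_i$ sum to $o(1)$. The ratio $D_{m_i}/m_i$ grows by a factor at least $2^{r-1}(1-C\eps)\ge3/2$ per block. This proves the first case of \eqref{eq:amp}. There are $O(\sqrt x)$ further blocks, each with $e_i\le2\eps$, and this proves the second.
\end{proof}

\subsection{Suppression of the trailing color}

In this subsection $m^*$ is an arbitrary stopping index. We write $x^*:=m^*p$, $\ell^*:=\ell(m^*)$ and $X_S^*:=X_S(T_{m^*})$. The colors may be exchanged in all statements.

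\begin{Lemma}\label{le:stop}
There are constants $\epsilon_0,K_1,C$ such that, for each fixed $\epsilon\in(0,\epsilon_0]$, the following implications hold w.o.p.
\begin{enumerate}
\item[(a)] If $X_B(T_{n/2})\le n/6$, then $A_B^*\le X_B(T_{n/2})+\epsilon s$.
\item[(b)] If $K_0g\le m^*\le n/10$ and $X_B^*\le\epsilon m^*$, then $A_B^*\le X_B^*+C\epsilon^rm^*$.
\item[(c)] If $1/p\le m^*\le(1-\gamma)n$ and $D_{m^*}\ge K_1\ell^*$, then $X_B(T_{(1-\gamma)n})\le X_B^*+\ell^*$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) After $T_{n/2}$ we have $X_R\ge n/4$. As long as $X_B\le n/5$, a node can turn black only if its marks satisfy $\sum_{i\le n/5}E_i^B>\sum_{i\le n/4}E_i^R$. The number of such nodes is binomial with mean at most $ne^{-cnp}$. This mean is $o(s)$, because $g\asymp n(np)^{-r/(r-1)}$. So w.o.p.\ there are at most $\epsilon s$ of them.

For (b) and (c), work on the event of Lemma~\ref{le:time}. Since $f_B\le P_B$, step $m$ is black with conditional probability at most $CP_B/\nu(m)$, for $K_0g\le m\le(1-\gamma)n$.

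(b) While $X_B\le2\epsilon m^*$ we have $D_m\ge m/2$. By Lemma~\ref{le:bin}(b), the probability above is then at most
\[
C(\epsilon x^*)^re^{-x/8}/\nu(m)\le C(\epsilon m^*/m)^r .
\]
These bounds sum to at most $C\epsilon^rm^*$. By \eqref{eq:count}, w.o.p.\ black gains at most $8C\epsilon^rm^*<\epsilon m^*$ nodes before $T_{n/2}$. Now apply (a) with $\epsilon^r$ in place of $\epsilon$.

(c) While black has gained at most $\ell^*$ nodes, $D_{m^*+j}\ge K_1\ell^*/2+j$. Also $m^*+j\le p\ell^*(\ell^*+j)\le p\ell^*D_{m^*+j}$. Lemma~\ref{le:bin}(b) then gives $P_B\le\exp(-K_1/4-j/(2\ell^*))$. The conditional probabilities sum to at most $C\ell^*e^{-K_1/4}$, which is below $\ell^*/8$ for large $K_1$. Apply \eqref{eq:count}.
\end{proof}

\begin{Proposition}\label{prop:take}
Fix $\eps,\eps',K>0$ and a sequence $K_n\to\infty$. W.o.p., if $D_{m^*}\ge\eps\ell^*$ and $K_ng\le m^*\le(1-2\gamma)n$, then:
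\begin{enumerate}
\item[(a)] $x^*\le K$ implies $|pA_B^*-L(pX_R^*,pX_B^*)|\le\eps'x^*$;
\item[(b)] $x^*\ge K_n$ implies $A_B^*\le X_B^*+\eps'm^*$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) Fix a large $K'$. For $m^*\le m\le K'm^*$, \eqref{eq:crude} and Lemma~\ref{le:bin}(c) give $b_m=\Psi(x,D_m/m)+o(1)$. By Azuma's inequality and Gronwall's lemma, w.o.p.\ the point $(pX_R,pX_B)$ follows the solution of \eqref{eq:CP} on this range, up to an arbitrarily small fixed multiple of $x^*$.

By Lemma~\ref{le:ode}(a), the second coordinate of that solution never exceeds $\Lambda(pX_R^*,pX_B^*)\le C_1x^*$, where $C_1$ depends only on $r$, $\eps$ and $K$. The same lemma shows that this coordinate increases by only $O((K')^{1-r})x^*$ after total mass $K'x^*$. Lemma~\ref{le:stop}(b), applied at index $K'm^*$ with $\epsilon=(C_1+1)/K'$, bounds the further increase of $pX_B$ in the same way. Take $K'$ large.

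(b) We may decrease $\gamma$ so that $\gamma\le\eps'/20$. During any $O(\ell^*)$ steps after $m^*$ we have $\ell(m)\sim\ell^*$. By \eqref{eq:crude} and Lemma~\ref{le:bin}(c), $b_m\ge c(\eps)>0$ during these steps as long as $D_m\ge\eps\ell^*/2$. By Azuma's inequality, w.o.p.\ the lead reaches $K_1\ell(m)$ within $O(\ell^*)$ steps. Lemma~\ref{le:stop}(c) then shows that black gains $O(\ell^*)=o(m^*)$ nodes before $T_{(1-\gamma)n}$. If $m^*\le n/10$, Lemma~\ref{le:stop}(a) finishes the proof. Otherwise only $\gamma n\le\eps'm^*/2$ white nodes remain.
\end{proof}

\subsection{Persistence of the lead under coexistence}

Proposition~\ref{prop:drift} does not cover the last $\gamma n$ activations. These could still reverse a small lead, so we need a separate argument.

\begin{Proposition}\label{prop:pers}
Let $m^*$ be given by \eqref{eq:mstar}, with $\gamma=1/10$ and $\eps$ small. W.h.p., if $m^*\ge8n/10$, then $A_R^*-A_B^*$ has the sign of $\Delta$.
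\end{Proposition}

\begin{proof}
We compare $D$ with $\int F$, and bound this integral from below by running the test node with $\xi$ and with $\tilde\xi$. Assume $\Delta>0$; the other case is symmetric. Put $t_j:=T_{jn/10}$ and let $\underline D$ be the minimum of $D$ on $[t_3,t_4]$. We have $\sigma^2\ge cg\ge cn/(np)^2$. So \eqref{eq:w} and Proposition~\ref{prop:amp} give, for small $\eps$ and w.h.p.,
\begin{equation}\label{eq:big}
\underline D\ge e^{c\sqrt{np}}\max\{Y_{n/5},\sqrt n\}.
\end{equation}
Note also that $d\le Y_{n/5}$.

\step1 We claim that
\begin{equation}\label{eq:lln}
\sup_{t\ge0}\Big|D(t)-d-(n-s)\int_0^tF\Big|=O_\PP(\sqrt n).
\end{equation}
The martingale $D-d-\int(n-M)F/\rho$ has quadratic variation at most $n$, so its supremum is $O_\PP(\sqrt n)$. By \eqref{eq:sellke}, $n-M(t)=Q(H(t))$, where $Q(z)$ counts how many of $n-s$ independent unit exponentials exceed $z$. Since $|F|\le\rho H'$,
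\[
\int_0^\infty\Big|\frac{n-M}\rho-(n-s)\Big|\,|F|\dd t\le\int_0^\infty|Q(z)-(n-s)e^{-z}|\dd z .
\]
The right side has mean at most $2\sqrt n$, which proves \eqref{eq:lln}.

\step2 Give the test node a clock. Let $O_t\in\{1,0,-1\}$ be its state (red, white or black) when it uses $\xi$. Let $\tilde O_t$ be its state when it uses $\tilde\xi$ and the same clock. Then $\EE^*O_t=\int_0^tF=-\EE^*\tilde O_t$.

Let $\mathcal B$ be the event that the clock rings at some $u\le t_2$ with $V_u\ne0$. By \eqref{eq:fine}, $\PP^*(\mathcal B)\le CY_{n/5}/n$. Outside $\mathcal B$ the two states agree at $t_2$. If $D\ge0$ on $[t_2,t]$, then $\xi\ge\tilde\xi$ there, and so $O_t\ge\tilde O_t$ outside $\mathcal B$.

Let $\mathcal C$ be the event that the clock rings exactly twice before $t_7$, at times $u\in[t_3,t_4]$ and $v\in[t_6,t_7]$, and that:
\begin{enumerate}
\item[(i)] $\xi_u=r$;
\item[(ii)] some black mark in the window at time $u$ is nonzero;
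\item[(iii)] $\tilde\xi_v\le-r$.
\end{enumerate}
On $\mathcal C$ we have $\tilde\xi_u<r$, so $O_t=1$ and $\tilde O_t=-1$ for all $t\ge t_7$.

The condition on the clock has probability at least $c$, by Lemma~\ref{le:time}(b) and (c). Given $u$ and $v$, events (i) and (ii) are independent. Since $pD(u)\le\sqrt{np}$, the local limit theorem shows that they both occur with probability at least
\[
c(np)^{-1/2}\min\{1,pD(u)\}\ge c\underline D/n .
\]
They involve only marks with index at most $X_R(u)$. Moreover
\[
\tilde\xi_v\le\xi_u+\sum_{X_R(u)<i\le X_B(v)}(E_i^R-E_i^B),
\]
and this sum has at least $n/20$ terms. So (iii) has conditional probability at least $1/3$. Thus $\PP^*(\mathcal C)\ge c\underline D/n$.

\step3 If $t\ge t_7$ and $D\ge0$ on $[t_2,t]$, Step 2 gives
\[
\int_0^tF\ge\PP^*(\mathcal C)-\PP^*(\mathcal B)\ge(c\underline D-CY_{n/5})/n .
\]
By \eqref{eq:big} and \eqref{eq:lln}, w.h.p.\ $D(t)>0$ for all such $t$. The lead is positive on $[t_2,t_7]$ and moves by unit steps, so it never returns to $0$.
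\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

By Lemma~\ref{le:time}, $A_R^*+A_B^*\ge(1-\gamma)n$ w.o.p.\ for every $\gamma$. It remains to identify the smaller color and its size.

\subsection{Proof of Theorem~\ref{thm:unequal}}

In regimes (II)--(IV), apply Proposition~\ref{prop:take} with $m^*=s$. Part (b) gives the limit in (IV). Part (a) and Lemma~\ref{le:ode}(a) give the limit in (III). Part (a), Lemma~\ref{le:ode}(b) and the homogeneity of $\Lambda$ give the limit in (II).

In regime (I), choose $t<\kappa$ such that $K:=y_R(t)+y_B(t)$ is large, and let $m^*=Kg$. By Lemma~\ref{le:fluid}, $X_B^*/g$ is w.o.p.\ as close as we wish to $y_B(t)$. Lemma~\ref{le:stop}(b), with $\epsilon=(y_B(\kappa)+1)/K$, gives $A_B^*-X_B^*=O(K^{1-r})g$. Let $t\uparrow\kappa$.

For each fixed accuracy these estimates hold w.o.p. Since $\ell(s)\ge\min\{s,p^{-1}\}$, the almost sure statement follows from the Borel--Cantelli lemma. \qed

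\subsection{Proof of Theorem~\ref{thm:equal}}

Take $\Delta$ from Proposition~\ref{prop:clt} if $\mu<\infty$, and $\Delta=d$ otherwise. Then $\log(\delta/\bar\delta)=O_\PP(1)$. By passing to subsequences, we may assume that one of (a)--(c) applies, and that either $d\ll\ell(s)$ or $d\ge c\ell(s)$.

Since $d\ll s$, the second alternative occurs only in regime (IV), and then $\mu=\infty$. Proposition~\ref{prop:take}(b) gives $A_B^*\sim_\PP s/2$. By \eqref{eq:w}, $\log(1/\bar\delta)\sim\sqrt{8sp/\pi}$, so this agrees with (c).

From now on $d\ll\ell(s)$, and $m^*$ is given by \eqref{eq:mstar}. By Proposition~\ref{prop:clt}, $m^*>m_k$ w.h.p. In regimes (III) and (IV) we have $\bar\delta\to0$, so $sp\to0$ in cases (a) and (b). For notational ease we take $\Delta>0$.

\smallskip\noindent\emph{Case (a).} For $m\in[m_k,m^*]$ with $x\le1$, \eqref{eq:amp} gives $D_m/m\asymp\delta x^{r-1}$. As $\delta\to\infty$ in probability, it follows that $x^*=o_\PP(1)$ and $D_{m^*}=\eps m^*+O(1)$. Using \eqref{eq:amp} again, w.h.p.
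\[
(pX_B^*)^{1-r}-(pX_R^*)^{1-r}=(r-1)2^r\frac{pD_{m^*}}{(x^*)^r}(1+O(\eps))=(r-1)2^r\delta\,(1+O(\eps)).
\]
Proposition~\ref{prop:take}(a) and Lemma~\ref{le:ode}(b) give $pA_B^*=((r-1)2^r\delta)^{-1/(r-1)}(1+O(\eps))$ w.h.p. Let $\eps\to0$ and use $w(sp)\sim(sp)^r$.

\smallskip\noindent\emph{Case (b).} With probability close to $1$, $\delta\in[1/K,K]$ for a large constant $K$. Fix $x_0>0$ small in terms of $K$ and $\eps$. By \eqref{eq:amp}, $m^*>x_0/p$ and
\[
pD_{x_0/p}=\delta x_0^r\big(1+O(Kx_0)+o_\PP(1)\big).
\]
Apply Proposition~\ref{prop:take}(a) at the index $x_0/p$, and let $x_0\to0$. Lemma~\ref{le:ode}(c) gives $pA_B^*\sim_\PP L_0(\delta)$.

In both cases $A_B^*=O_\PP(1/p)=o_\PP(n)$, so red finishes ahead.

\smallskip\noindent\emph{Case (c).} On bounded ranges of $x$, \eqref{eq:amp} gives $|D_m|/\ell(m)=O_\PP(\bar\delta)=o_\PP(1)$. Hence $x^*\to\infty$ in probability. By \eqref{eq:w} and \eqref{eq:amp}, w.h.p.
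\begin{equation}\label{eq:final}
\log(1/\bar\delta)=(1+O(\eps))\sqrt{8x^*/\pi}-\log(pD_{m^*}),\qquad pD_{m^*}\le\sqrt{x^*}.
\end{equation}
Put $\bar m:=\frac{\pi}{8p}\log^2\bar\delta$.

If $m^*<(1-2\gamma)n$, then $pD_{m^*}\ge\eps\sqrt{x^*}$, and \eqref{eq:final} gives $\bar m=(1+O(\eps))m^*$. Proposition~\ref{prop:take}(b) gives $A_B^*=(1/2+o_\PP(1))m^*$, so black is the smaller color.

Otherwise \eqref{eq:final} gives $\bar m\ge(1-C\eps)(1-2\gamma)n$. Both colors then have at least $(1/2-\gamma-o(1))n$ nodes at index $m^*$.

Letting $\eps\to0$ and then $\gamma\to0$, we obtain $A^*_{\min}\sim_\PP\frac12\min\{n,\bar m\}$. For the sign, take $\gamma=1/10$. The first alternative has just been treated, and Proposition~\ref{prop:pers} covers the second.

Finally, $\PP(\Delta>0)\to\Phi(\mu)$. \qed

\subsection{Proof of Theorem~\ref{thm:macro}}

It suffices to argue along subsequences to which Theorem~\ref{thm:unequal}, or one case of Theorem~\ref{thm:equal}, applies. If $\alpha_R>\alpha_B$, then $d\asymp s$ and $A_B^*=O_\PP(q)$, so both sides tend to $0$.

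Let $\alpha_R=\alpha_B$. We have $c(np)^{-1/(r-1)}\le sp\ll np$ and $cs/\sqrt{np}\le\sigma^2\le Cs$. By \eqref{eq:w},
\[
\log\frac1{\bar\delta}=\log\frac s{d+\sigma}+\log\frac{w(sp)}{sp}=\log\frac s{d+\sqrt s}+o(\sqrt{np}).
\]
In case (c) the claim follows at once. In cases (a) and (b), $A^*_{\min}=O_\PP(1/p)$, and the display gives $-\log2\le\log(s/(d+\sqrt s))\le o(\sqrt{np})$. So both sides again tend to $0$. \qed

\section{Conclusions}

In the super-critical regime, the outcome of the competition is governed by an effective initial lead and by its amplification factor $\Gamma$. Monopoly occurs exactly when $\log^2(s/(d+\sqrt s))\ll np$. In all cases we have found the first-order size of the smaller color and the limiting probability that each color finishes ahead.

Our results do not cover the critical case $a_R\sim g$ or the threshold $r=1$. In the first, the duration of the initial blocks is no longer bounded. In the second, the errors in \eqref{eq:block} no longer decay geometrically.

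\appendix

\section{Properties of the Cauchy Problem}\label{app:ode}

\begin{Lemma}\label{le:ode}
\begin{enumerate}
\item[(a)] $L$ is continuous on $\{x_R>x_B\ge0\}$ and $x_B\le L\le\Lambda$. If $x_B\le x_R/2$, then $\Lambda-x_B\le Cx_B(x_B/x_R)^{r-1}$.
\item[(b)] $L=\Lambda+o(x_R)$ as $x_R\to0$ with $x_B/x_R$ bounded away from $1$.
\item[(c)] The limit $L_0(\delta)$ exists, is positive and continuous, and is attained locally uniformly in $\delta>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The variable $\Po(x_R)-\Po(x_B)$ takes the values $-j$ and $j$ with probabilities in the ratio $(x_B/x_R)^j$. So the right side of \eqref{eq:CP} is at most $(x_B/x_R)^r$; this comparison is taken from \cite{GLT}. Along a solution, $x_B$ is therefore non-decreasing and $\Lambda$ is non-increasing. The bound on $\Lambda-x_B$ is elementary, and it shows that both tend to the same limit $L$, locally uniformly in the starting point. Continuity follows from continuous dependence on initial data.

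(b) Expanding the Poisson probabilities, $\beta(x_R,x_B)/x^r$ is analytic in $(x,z)$ and equals $((1+z)/2)^r/r!$ at $x=0$. So $\Psi$ is smooth up to $x=0$, with
\[
\Psi(0,z)=\frac{(1+z)^r-(1-z)^r}{(1+z)^r+(1-z)^r}.
\]
Equation \eqref{eq:CP} reads $(xz)'=\Psi(x,z)$. After rescaling by the initial mass, its solutions converge on bounded intervals to those with $\Psi(0,z)$ on the right. Along the latter, $\Lambda$ is constant. Part (a) controls the remaining increase of $x_B$.

(c) As $\Psi$ is odd in $z$, we can write $\Psi=z\Psi_1$ with $\Psi_1$ smooth and $\Psi_1(0,0)=r$. The function $\psi:=(x_R-x_B)/x^r$ satisfies
\[
\psi'=\psi\,\frac{\Psi_1(x,\psi x^{r-1})-r}{x}.
\]
Since $r\ge2$, the right side is smooth at $x=0$. So the solution with $\psi(0)=\delta$ exists, is unique, and depends continuously on its initial data. Evaluate it at a small positive $x$, where $x_R>x_B>0$, and apply (a).
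\end{proof}

\section{Proof of Lemma~\ref{le:bin}}\label{app:bin}

(a) The characteristic function of a signed sum of $k$ marks has modulus at most $e^{-ckpt^2}$ on $[-\pi,\pi]$. Fourier inversion gives the second claim, and hence $P_R+P_B\asymp1$ for large $x$. For bounded $x$, a union bound gives $P_R+P_B\le x^r$. For the lower bound, require exactly $r$ nonzero marks of the larger color and none of the other.

(b) Chernoff's bound gives
\[
\PP(\Bin(X_B,p)\ge\Bin(X_R,p))\le e^{-p(\sqrt{X_R}-\sqrt{X_B})^2}\le e^{-pD^2/(2m)} .
\]
The extra factor $(pX_B)^r$ comes from first taking a union bound over $r$ nonzero black marks.

(c) For bounded $x$, an integer $m'\in[0,m]$ and a real $m''\in[0,m]$, direct comparison of the mass functions gives
\begin{equation}\label{eq:poi}
|\PP(\Bin(m',p)=k)-\PP(\Po(m''p)=k)|\le C^{k+1}\frac{x^k}{k!}\cdot\frac{|m'-m''|+1}m .
\end{equation}
Summing with $m'=m''=X_S$ yields $P_R=\beta(pX_R,pX_B)+O(x^r/m)$, and likewise for $P_B$. This proves the first claim. The second follows from the Berry--Esseen theorem, as $\xi$ has mean $pD$ and variance $(1-p)x$.

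(d) Put $\varrho:=(|D|+1)/\ell(m)+p$. Let $\zeta=\Bin(m',p)-\Bin(m'',p)$, where $m'$ and $m''$ are within $|D|$ of $m/2$. We claim that, for $|j|\le r$,
\begin{equation}\label{eq:loc}
\PP(\zeta=j)=\PP(\Xi_x=j)(1+O(\varrho)),\qquad \PP(|\zeta|\ge r)=\PP(|\Xi_x|\ge r)(1+O(\varrho)).
\end{equation}
For $x\le1$ this follows by summing \eqref{eq:poi}. For $x\ge1$, the characteristic functions of $\zeta$ and $\Xi_x$ differ by at most $C(p|D||t|+pxt^2)e^{-cxt^2}$ on $[-\pi,\pi]$. So the point probabilities differ by $O(\varrho/\sqrt x)$, while $\PP(\Xi_x=j)\asymp x^{-1/2}$. This gives the first part of \eqref{eq:loc}, and the second follows by taking complements.

The identity $\EE[\Xi_xf(\Xi_x)]=\frac x2\EE[f(\Xi_x+1)-f(\Xi_x-1)]$, with $f=\ind_{[r,\infty)}$, shows that
\[
\vartheta(x)=\frac{\PP(\Xi_x=r-1)+\PP(\Xi_x=r)}{\PP(|\Xi_x|\ge r)} .
\]
Take expectations in \eqref{eq:tel}, which has $2|D|$ terms, and use \eqref{eq:loc}. We obtain $\bar b_m=p\vartheta(x)D(1+O(\varrho))$. The same comparisons show that $\vartheta$ varies by a factor $1+O(1/\ell(m))$ on $[x,x+p]$. Hence $\theta_m=p\vartheta(x)(1+O(1/\ell(m)))$, which completes the proof. \qed

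\end{document}
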